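\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{question}[dfn]{Question}
\numberwithin{equation}{section}

\def\ex{\mathrm{ex}}
\def\dist{\mathrm{dist}}
\def\F{\mathbb{F}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}

\begin{document}

\title{Local stability for the extremal number of the 4-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $C_4$-free graphs that differ from the Erd\H{o}s--R\'enyi polarity graph $ER_q$ in a small constant proportion of their edges. For prime $q$ we prove an exact stability theorem. It determines, for all $n$, the second term in the maximum number of edges of such $n$-vertex graphs, and this term is governed by the gaps between primes. For square $q$ we show that this form of stability is false. We also show that a $C_4$-free graph with $(1-o(1))\ex(n,C_4)$ edges can be far from every extremal graph. The proofs use the polynomial method.
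\end{abstract}

\section{Introduction}

Write $\ex(n,C_4)$ for the largest number of edges in a graph on $n$ vertices with no cycle of length four, and call the graphs attaining it \emph{extremal}. Counting paths of length two, as in K\H{o}v\'ari--S\'os--Tur\'an \cite{KST} and Reiman \cite{R58}, gives
\begin{equation}\label{equ:Reiman}
\ex(n,C_4)\le \tfrac12 n^{3/2}+\tfrac14 n .
\end{equation}
The lower bounds come from geometry. A \emph{polarity} of a projective plane of order $q$ is a bijection $u\mapsto u^\perp$ from points to lines for which the relation $u\in v^\perp$, written $u\perp v$, is symmetric. Its \emph{polarity graph} has the $n_q:=q^2+q+1$ points as vertices, with distinct $u,v$ adjacent when $u\perp v$. For a prime power $q$, the graph $ER_q$ of Brown \cite{Br66} and Erd\H{o}s--R\'enyi--S\'os \cite{ERS} is the polarity graph of $PG(2,q)$ given by the form $a_0b_2+a_2b_0-a_1b_1$. F\"uredi \cite{Fur83,Fur96} proved that
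\begin{equation}\label{equ:Furedi}
\ex(n_q,C_4)=e(ER_q)=\tfrac12q(q+1)^2 \mbox{ for all prime powers } q\ge 14.
\end{equation}
For other large $n$, the best constructions we know add vertices to a polarity graph or delete vertices from it (see \cite{ABL,TT}). With the bound on prime gaps in \cite{BHP}, they give $\ex(n,C_4)\ge \frac12n^{3/2}-O(n^{1.2625})$.

Erd\H{o}s conjectured that \eqref{equ:Reiman} is always sharp up to $o(n)$. Ma and Yang \cite{MY} disproved this: for a set of integers $n$ of positive density, the coefficient $\frac14$ can be replaced by a smaller constant. The true size of the second term is unknown. A natural way to find it would be to describe the dense $C_4$-free graphs. McCuaig conjectured that every extremal graph lies in a polarity graph (see \cite{FS}). He, Ma and Yang \cite{HMY} proved that for large even $q$, every $C_4$-free graph with $n_q$ vertices and at least $\frac12q(q+1)^2-(\frac12-o(1))q$ edges lies in a polarity graph of order $q$. For graphs with fewer edges, the following was raised by them for extremal graphs, and by Keevash, Sudakov and Verstra\"ete \cite{KSV} for polarity graphs.

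\begin{question}[\cite{HMY,KSV}]\label{ques}
Must a $C_4$-free graph with nearly $\ex(n,C_4)$ edges be close to an extremal graph, or at least to a polarity graph?
\end{question}

We measure closeness by the edit distance $\dist(G,H)$. This is the minimum of $|E(G)\triangle E(H)|$ over all identifications of the vertex sets, where isolated vertices may first be added to either graph. Our main result concerns all $C_4$-free graphs obtained from $ER_p$, with $p$ prime, by changing a small constant proportion of the edges.

\begin{thm}\label{thm:main}
For every $\gamma>0$ there are $\eta,c>0$ such that the following holds for all sufficiently large primes $p$. Let $G$ be an $n$-vertex $C_4$-free graph with $\dist(G,ER_p)\le \eta p^3$.
\begin{enumerate}
\item[(a)] If $n\le p^2+p+1$, then $ER_p$ has an induced subgraph $H_0$ on $n$ vertices with
$$e(G)\le e(H_0)-c\cdot \dist(G,H_0).$$
\item[(b)] If $n=p^2+p+1+r$ with $r\ge 0$, then $e(G)\le \frac12p(p+1)^2+\gamma rp$.
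\end{enumerate}
\end{thm}

Part (a) has no error term. It shows that McCuaig's conjecture holds for every extremal graph with at most $n_p$ vertices that is within distance $\eta p^3$ of $ER_p$. Part (b) should be compared with the bound of \cite{MY} just above $n_p$, which allows about $p/2$ edges for each extra vertex. The results of \cite{HMY,MY} need no closeness assumption, but they are confined to windows of $O(\sqrt n)$ vertices. Theorem~\ref{thm:main} covers a window of order $n$, so every large $n$ is covered by many primes.

This allows us to determine the second term among such graphs. Let $\ex_\eta(n,C_4)$ be the largest number of edges in an $n$-vertex $C_4$-free graph $G$ that satisfies $\dist(G,ER_p)\le\eta p^3$ for some prime $p$. Let $p^-\le\sqrt n\le p^+$ be the primes nearest to $\sqrt n$ on either side, and put
$$\rho(n)=\min\left\{\tfrac12(p^+-\sqrt n),\ \tfrac32(\sqrt n-p^-)\right\}.$$

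\begin{thm}\label{thm:second}
For every $\gamma>0$ and all sufficiently small $\eta>0$,
$$\tfrac12n^{3/2}-\rho(n)n-O(n)\le \ex_\eta(n,C_4)\le \tfrac12n^{3/2}-(1-\gamma)\rho(n)n+O(n).$$
\end{thm}

Since the primes have density zero, $\rho(n)\to\infty$ along a set of density one. So among these graphs the second term is not even $O(n)$, and no perturbation of the graphs $ER_p$ can remove the loss caused by prime gaps.

The primality of $p$ cannot be dropped from Theorem~\ref{thm:main}(a). For square orders, giving up $t$ edges allows a graph to move much farther than $t$ from all polarity graphs, Desarguesian or not.

\begin{thm}\label{thm:square}
There is $c>0$ such that the following holds. Let $q$ be the square of a sufficiently large prime power, let $n=n_q$, and let $4n\le t\le cn^{3/2}$. Then some $n$-vertex $C_4$-free graph $G$ with at least $\ex(n,C_4)-t$ edges satisfies $\dist(G,H')\ge c\sqrt t\,n^{3/4}$ for every polarity graph $H'$.
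\end{thm}

In particular, a $C_4$-free graph with $\ex(n,C_4)-O(n)$ edges can be at distance $\Omega(n^{5/4})$ from every polarity graph. Our last theorem says that the order of a plane survives perturbation.

\begin{thm}\label{thm:order}
There is $\eta_0>0$ such that for all sufficiently large prime powers $q$, every polarity graph $H'$ with $\dist(H',ER_q)\le\eta_0q^3$ has order $q$. If $q$ is prime, then $H'$ is isomorphic to $ER_q$.
\end{thm}

It follows that the first half of Question~\ref{ques} has a negative answer.

\begin{corollary}\label{coro:unstable}
There is $c>0$ such that for $q=2^k$ large and $n=n_q$, some $n$-vertex $C_4$-free graph with $(1-o(1))\ex(n,C_4)$ edges is at distance at least $cn^{3/2}$ from every $n$-vertex extremal graph.
\end{corollary}

We do not settle the second half of Question~\ref{ques}, for which Theorem~\ref{thm:square} rules out only a linear bound. Nor do we determine the second term of $\ex(n,C_4)$ itself, since our upper bounds assume closeness to $ER_p$.

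Section~2 derives Theorem~\ref{thm:second} from Theorem~\ref{thm:main}. Section~3 sets up the notation, proves two incidence lemmas and outlines the main argument. Theorem~\ref{thm:main} is proved in Section~4, and the remaining results in Section~5. Section~6 lists some open problems.

\section{Proof of Theorem \ref{thm:second}}

We first recall a standard estimate. In a polarity graph of order $q$, the $0$--$1$ matrix $M$ of the relation $\perp$ satisfies $M^2=qI+J$. Its eigenvalues are $q+1$, on the constant vector, and $\pm\sqrt q$. Hence every set $X$ of $k$ vertices satisfies
\begin{equation}\label{equ:mixing}
\left|\#\{(u,v)\in X^2:u\perp v\}-\frac{(q+1)k^2}{n_q}\right|\le \sqrt q\,\frac{k(n_q-k)}{n_q}.
\end{equation}
In particular, an independent set has at most $(1+o(1))q^{3/2}$ vertices. A point $u$ is \emph{absolute} if $u\perp u$. The absolute points form an independent set, and the trace of $M$ shows that there are exactly $q+1$ of them when $q$ is not a square (Baer \cite{Baer}).

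\begin{proof}[\bf Proof of Theorem \ref{thm:second}, assuming Theorem \ref{thm:main}]
Put $x=\sqrt n$. The prime number theorem gives $p^\pm=(1+o(1))x$.

For $p=p^+$, a random $n$-vertex induced subgraph of $ER_p$ has on average at least
$$\frac{n(n-1)}{2(p+1)}\ge \tfrac12x^3-\tfrac12(p-x)n-O(n)$$
edges. For $p=p^-$, we add isolated vertices to $ER_p$, or delete at most $p+1$ vertices, to reach $n$ vertices. At least $\frac12p^3-O(n)\ge\frac12x^3-\frac32(x-p)n-O(n)$ edges remain. Both graphs are at distance $o(p^3)$ from $ER_p$, so the lower bound follows.

For the upper bound, assume $\gamma<1$ and take $\eta$ as in Theorem~\ref{thm:main} for $\gamma/4$. Let $G$ be an $n$-vertex $C_4$-free graph with $\dist(G,ER_p)\le\eta p^3$. Comparing numbers of edges gives $p\le 2x$. If $p<x/2$, then $e(G)\le x^3/8+O(n)$, which suffices. If $|p-x|\le1$, then $\rho(n)\le\frac32$ and \eqref{equ:Reiman} suffices. Two cases remain.

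If $x+1<p\le 2x$, then Theorem~\ref{thm:main}(a) and \eqref{equ:mixing} give
$$e(G)\le\frac{n^2}{2p}+\sqrt p\,(n_p-n)=\tfrac12x^3-\left(\tfrac12-o(1)\right)x^3\,\frac{p-x}{p}
\le\tfrac12x^3-\left(\tfrac12-o(1)\right)(p^+-x)n.$$
If $x/2\le p<x-1$, then $n>n_p$. Theorem~\ref{thm:main}(b) and the inequality $p(x^2-p^2)\le x^3-p^3$ give
$$e(G)\le\tfrac12p^3+\tfrac\gamma4p(x^2-p^2)+O(n)\le\tfrac12x^3-\tfrac12\left(1-\tfrac\gamma2\right)(x^3-p^3)+O(n).$$
Here $x^3-p^3\ge(3-o(1))(x-p^-)n$, which completes the proof.
\end{proof}

\section{Preliminaries}

Throughout this section, $0<\epsilon\le10^{-9}$ is fixed and $q$ is a prime power that is large in terms of $\epsilon$. We write $H=ER_q$ and $W=V(H)$.

\begin{dfn}\label{dfn:core}
Let $G$ be a $C_4$-free graph, and let a set $T\subseteq W$ be identified with a set of vertices of $G$ by an injection. For $u\in T$, a point $x\in u^\perp$ is \emph{regular for $u$} if $x\in T$ and $ux\in E(G)$. Otherwise it is \emph{exceptional for $u$}. We call $T$ a \emph{core} if every $u\in T$ has at most $\epsilon q$ exceptional points. The sets of new and missing edges are
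$$Y=E(G[T])\setminus E(H),\qquad Z=E(H[T])\setminus E(G).$$
\end{dfn}

\begin{lem}\label{lem:KST}
For vertex sets $X,X'$ in a $C_4$-free graph, at most $|X|\sqrt{|X'|}+|X'|$ pairs in $X\times X'$ are adjacent. The same bound holds for the relation $\perp$. In particular, $k$ vertices span at most $k^{3/2}$ edges.
\end{lem}

\begin{proof}
Let $d_y$ be the number of neighbours of $y\in X'$ in $X$. Then $\sum_y d_y(d_y-1)\le|X|^2$, so $\sum_y(d_y-1)\le|X|\sqrt{|X'|}$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem:core}
Let $\eta$ be small in terms of $\epsilon$. If a $C_4$-free graph $G$ and $H$ differ in at most $\eta q^3$ edges under some identification, then this identification has a core $T$ with $|W\setminus T|\le12\eta q^2/\epsilon$.
\end{lem}

\begin{proof}
Let $X$ consist of the vertices of $W$ that lie on more than $\epsilon q/3$ edges of $E(H)\setminus E(G)$. Then $k:=|X|\le6\eta q^2/\epsilon$. Repeatedly add to $X$ a vertex with more than $\epsilon q/3$ $H$-neighbours in $X$. If $k\ge1$ and $k$ such steps were possible, then $2k$ vertices would span more than $k\epsilon q/3>(2k)^{3/2}$ edges, contrary to Lemma~\ref{lem:KST}. So the process stops with $|X|\le2k$. Every vertex of $T=W\setminus X$ has at most $2\epsilon q/3+1$ exceptional points.
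\end{proof}

A \emph{flag} of $PG(2,q)$ is a pair consisting of a point and a line through it. For a point $v$ and a line $L$ not containing $v$, the \emph{chain} with \emph{centre} $v$ and \emph{axis} $L$ is the set of the $q+1$ flags $(x,\ell)$ with $x\in L$ and $v\in\ell$. Two flags of a chain determine its centre and axis, so two chains share at most one flag.

Our first incidence lemma says that a sparse set of flags contains few chains. Its proof follows the polynomial method of Dvir \cite{Dvir} and Guth--Katz \cite{GK}, with the minimal-degree argument used for joints in \cite{KSS,Qui}. See \cite{EH} for related results on lines in positive characteristic.

\begin{lem}\label{lem:chain}
Let $D\ge1$ be an integer, let $\cZ$ be a set of fewer than $\binom{D+3}{3}$ flags of $PG(2,q)$, and let $\cY$ be a set of chains. Suppose that among the chains of $\cY$ through any one flag of $\cZ$, at most $3D$ have the same centre and at most $3D$ have the same axis. Then the number of incidences between $\cZ$ and $\cY$ is at most $3D|\cZ|+(2D+1)|\cY|$.
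\end{lem}

\begin{proof}
Repeatedly delete a flag lying in at most $3D$ remaining chains, or a chain containing at most $2D+1$ remaining flags. If everything is deleted, the bound follows. So assume that nonempty sets $\cZ'$ and $\cY'$ remain.

We work over $\overline{\F}_q$. Choose affine coordinates in which all points of $PG(2,q)$ are affine and none of its lines is vertical. Represent a flag by $(x,y,m)$, where $(x,y)$ is its point and $m$ is the slope of its line. The chain with centre $(x_0,y_0)$ and axis $y=m_0x+b_0$ lies on the curve
\begin{equation}\label{equ:curve}
y=m_0x+b_0,\qquad m=\frac{y-y_0}{x-x_0}\qquad(x\ne x_0),
\end{equation}
and its flags have distinct values of $x$. On this curve, a polynomial of degree at most $D$ multiplied by $(x-x_0)^D$ is a polynomial in $x$ of degree at most $2D$. So if it vanishes on $2D+1$ flags of the chain, it vanishes on the curve.

Let $F(x,y,m)$ be a nonzero polynomial of least degree vanishing on $\cZ'$. Then $1\le\deg F\le D$, and $F$ vanishes on the curves of all chains in $\cY'$. Some flag $f\in\cZ'$ has $\nabla F(f)\ne0$. Otherwise all partial derivatives would be zero by minimality, and $F$ would be a proper power of a polynomial vanishing on $\cZ'$. A translation followed by a shear of the plane acts affinely on $(x,y,m)$, so we may assume $f=(0,0,0)$. Write $\nabla F(f)=(\alpha,\beta,\kappa)$.

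The chains through $f$ are those with $b_0=y_0=0$, and they have $m_0x_0\ne0$. The tangent vector of \eqref{equ:curve} at $f$ is $(1,m_0,-m_0/x_0)$. Thus the chains of $\cY'$ through $f$, of which there are more than $3D$, all satisfy
\begin{equation}\label{equ:tangent}
x_0(\alpha+\beta m_0)=\kappa m_0.
\end{equation}
If $\kappa=0$ they have the same axis, and if $\alpha=0$ they have the same centre. Hence $\alpha\kappa\ne0$, and these chains have distinct values of $m_0$. Put
$$P=y(\alpha x+\beta y),\qquad Q=x(\alpha x+\beta y)-\kappa y,\qquad S=Qm-P.$$
On any curve \eqref{equ:curve} we have
\begin{equation}\label{equ:conic}
(x-x_0)S=\Phi(x,y),\quad\mbox{where }\ \Phi(x,y)=(\alpha x+\beta y)(x_0y-y_0x)-\kappa y(y-y_0).
\end{equation}
By \eqref{equ:tangent} and \eqref{equ:conic}, $S$ vanishes on the curve of each chain of $\cY'$ through $f$. Also $Q$ does not vanish identically on its axis $y=m_0x$. Therefore the polynomial $Q^DF(x,y,P/Q)$, of degree at most $3D$, vanishes on more than $3D$ lines, and so it is zero. As $P$ and $Q$ are coprime, Gauss's lemma gives $F=SF_1$ for some polynomial $F_1$.

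We claim that if $S$ vanishes on the curve of a chain, then the chain contains $f$. By \eqref{equ:conic}, its axis is a component of $\Phi=0$. Suppose $y_0\ne0$. Then $\Phi$ has constant term zero and linear part $\kappa y_0y\neq 0$, so a factorization of $\Phi$ into linear factors would contain the factor $y$. This is impossible, as $\Phi(x,0)=-\alpha y_0x^2\neq 0$. Hence $y_0=0$. Now $\Phi$ is a nonzero homogeneous quadratic, so the axis passes through the origin. This proves the claim.

Thus $F_1$ vanishes on all chains of $\cY'$ that avoid $f$. Every flag of $\cZ'\setminus\{f\}$ lies in such a chain, since two chains share at most one flag. So $F_1$ vanishes on $\cZ'\setminus\{f\}$. A chain of $\cY'$ through $f$ has at least $2D+1$ other flags in $\cZ'$, so $F_1(f)=0$ as well. This contradicts the minimality of $F$.
\end{proof}

\begin{lem}\label{lem:exchange}
Every core satisfies $|Y|\le|Z|/100$.
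\end{lem}

\begin{proof}
Let $\cZ$ consist of the flags $(x,y^\perp)$ with $xy\in Z$. Let $\cY$ consist of the chains with centre $v$ and axis $u^\perp$, where $uv\in Y$. Each edge is taken in both orders, so $|\cZ|=2|Z|\le\epsilon qn_q$ and $|\cY|=2|Y|$. With $D=\lfloor q/400\rfloor$ we have $|\cZ|<\binom{D+3}{3}$.

Let $uv\in Y$. The flags of its chain are the pairs $(x,y^\perp)$ with $u\perp x\perp y\perp v$, and they match the points $x\in u^\perp$ bijectively with the points $y\in v^\perp$. For at least $(1-2\epsilon)q$ of them, $x$ is regular for $u$, $y$ is regular for $v$, and $x\ne y$. Then $u,x,y,v$ are distinct, and $xy\in Z$ because $G$ is $C_4$-free.

Now fix $(x,y^\perp)\in\cZ$ and consider the chains of $\cY$ through it with a given axis $u^\perp$. Their centres lie on $y^\perp$ and are $G$-neighbours of $u$, and $u\ne y$. At most one of these centres is regular for $y$, so there are at most $\epsilon q+1\le3D$ of them. The same holds for a given centre, by symmetry. Lemma~\ref{lem:chain} gives $\big((1-2\epsilon)q-2D-1\big)|\cY|\le3D|\cZ|$, and the result follows.
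\end{proof}

Primality enters through the second incidence lemma. Over the reals it is the weak Dirac theorem of Beck \cite{Beck} and Szemer\'edi--Trotter \cite{ST}, and a related stability theorem for sets of about $p$ points in $PG(2,p)$ is due to Sz\H{o}nyi and Weiner \cite{SW}. The proof combines vector fields tangent to a line arrangement with the classical use of the inflection polynomial to count invariant lines (see \cite{Per}). We claim no priority for this lemma.

\begin{lem}\label{lem:Dirac}
Let $p$ be a prime and $k$ an integer with $1\le k<p/3$. Let $X$ be a set of more than $12k$ points of $PG(2,p)$, each lying on at most $k$ of the lines that join two points of $X$. Then $X$ is collinear.
\end{lem}

\begin{proof}
Dually, we have more than $12k$ lines $L_1,L_2,\dots$, each meeting the others in at most $k$ points, and we must show that they are concurrent. Over $\overline{\F}_p$, choose affine coordinates in which no two of them are parallel. For polynomials $f,g$ in $x,y$, call the line $ax+by+c=0$ \emph{invariant} for the vector field $(f,g)$ if $af+bg$ vanishes on it.

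We first find a nonzero field of degree at most $3k$ for which all $L_i$ are invariant. Suppose that $L_1,\dots,L_{i-1}$ are invariant, and let $L_i$ be $ax+by+c=0$. Take a point of $L_i$ that lies on $j\ge1$ of the earlier lines, and move it to the origin. The polynomial $xg-yf$ vanishes on these $j$ lines, so it has multiplicity at least $j$ at the origin. At the point $(\tau b,-\tau a)$ of $L_i$ it equals $\tau(af+bg)$. Hence $(af+bg)|_{L_i}$ vanishes to order at least $j-1$ there. Summing over the points of $L_i$ gives at least $i-1-k$ prescribed zeros, counted with multiplicity. So the invariance of $L_i$ imposes at most $\max\{0,4k+2-i\}$ further linear conditions. The total is at most $\binom{4k+2}{2}$, which is less than the dimension $(3k+1)(3k+2)$ of the space of fields. So the required field exists.

Divide $f$ and $g$ by their greatest common divisor. More than $9k$ of the $L_i$ stay invariant, and $f,g$ now have finitely many common zeros. Put $\partial=f\partial_x+g\partial_y$ and $I=f\,\partial g-g\,\partial f$. An affine change of coordinates multiplies $I$ by a nonzero constant. If the line $y=0$ is invariant, then $y$ divides $g$ and $\partial g$, and hence $I$. So $I$ vanishes on every invariant line. Since $\deg I<9k$, we get $I=0$.

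Take any point at which $(f,g)\ne(0,0)$. Choose coordinates in which it is the origin, with $f(0,0)\ne0$ and $g(0,0)=0$. The identity $I=0$ reads
$$f^2g_x=g\,(\partial f-fg_y).$$
Suppose that $g(x,0)$ is nonzero, with a zero of order $e$ at $x=0$. Then $1\le e\le3k<p$. On the line $y=0$ the left side vanishes to order exactly $e-1$ and the right side to order at least $e$, which is impossible. So the line $y=0$ is invariant. Thus all but finitely many points lie on an invariant line, and there are infinitely many invariant lines.

Two invariant lines are parallel or meet at a common zero of $f$ and $g$. So a fixed invariant line meets all the others in finitely many points of the projective plane, and infinitely many invariant lines pass through one point $O$, possibly at infinity. An invariant line missing $O$ would meet these in infinitely many points. Hence all invariant lines pass through $O$, including more than $9k$ of the $L_i$. Any $L_i$ missing $O$ would meet those in more than $k$ points, so all $L_i$ pass through $O$.
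\end{proof}

We close this section with an outline of the proof of Theorem~\ref{thm:main}. We take a core that cannot be extended. Inside it, Lemma~\ref{lem:exchange} shows that $G$ has far fewer new edges than missing edges. Outside it, Lemma~\ref{lem:Dirac} shows that the neighbourhood of each vertex is essentially part of one line. This part is smaller than a full line by a constant factor, for otherwise the vertex could be added to the core. So each vertex outside the core loses a constant proportion of its edges.

\section{Proof of Theorem \ref{thm:main}}

In this section $q=p$ is a large prime. We begin with the neighbourhoods of vertices outside a core.

\begin{lem}\label{lem:outside}
Let $0<\theta<1/12$ be fixed, let $T$ be a core of $G$, and let $T_0\subseteq T$ consist of points with at most $\theta p$ exceptional points each. For every $a\in V(G)\setminus T$, some line contains all but at most $100\theta p$ of the neighbours of $a$ in $T_0$.
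\end{lem}

\begin{proof}
Let $X=N_G(a)\cap T_0$ and assume $|X|>100\theta p$. Call a line $y^\perp$ through $x\in X$ regular or exceptional for $x$ according as $y$ is. A line is regular for at most one point of $X$, since two such points $x,x'$ would give the 4-cycle $axyx'$.

Call a line a \emph{secant} if it contains at least two points of $X$. A secant is exceptional for at least half of its points in $X$. So there are at most $2\theta p|X|$ incidences between $X$ and the secants. Let $X_1$ be the set of points of $X$ on at most $k=\lfloor4\theta p\rfloor$ secants. Then $|X_1|\ge|X|/2>12k$, and by Lemma~\ref{lem:Dirac} the set $X_1$ lies on a line $L$.

We count the pairs $(x,z)\in X_1\times(X\setminus L)$ for which the line joining $x$ and $z$ is regular for $z$. Each $z$ is in at least $|X_1|-\theta p\ge|X_1|/2$ such pairs. For a fixed $x$, the lines arising in this way are distinct and exceptional for $x$, so $x$ is in at most $\theta p$ pairs. Hence $|X\setminus L|\le2\theta p$.
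\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put $\epsilon=\min\{10^{-9},\gamma/2\}$ and $\theta=\epsilon^2/200$, and let $\eta$ be sufficiently small in terms of $\theta$. If $n=n_p+r$ with $r\ge\sqrt\eta\,p^2$, then $e(G)\le e(H)+\eta p^3\le e(H)+\gamma rp$. So we assume $n<n_p+\sqrt\eta\,p^2$.

Start with the core $T$ given by Lemma~\ref{lem:core}. Suppose that some $a\in V(G)\setminus T$ has at least $p+1-\epsilon p$ neighbours in $T\cap w^\perp$ for some $w\in W\setminus T$. Then we identify $w$ with $a$ and add it to $T$, which remains a core. We repeat this as long as possible. For the final core, put
$$A=V(G)\setminus T,\qquad A'=W\setminus T.$$
We have $|Z|\le\eta p^3+12\eta(p+1)p^2/\epsilon$. By the choice of $\eta$,
\begin{equation}\label{equ:small}
|A|,|A'|\le\theta^2p^2/36\qquad\mbox{and}\qquad|Z|\le\theta^3p^3/6.
\end{equation}

Let $T_1$ be the set of points of $T$ on more than $\theta p/3$ edges of $Z$. Let $T_2$ be the set of points of $T$ with more than $\theta p/3$ $H$-neighbours in $A'$. Then
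$$|T_1|\le\frac{6|Z|}{\theta p}\le\min\{\theta^2p^2,|Z|/10\}.$$
Lemma~\ref{lem:KST} gives $|T_2|\theta p/3\le|T_2|\sqrt{|A'|}+|A'|$, so $|T_2|\le\theta p$ by \eqref{equ:small}. Each point of $T_0=T\setminus(T_1\cup T_2)$ has at most $\theta p$ exceptional points.

For $a\in A$, let $w_a^\perp$ be a line given by Lemma~\ref{lem:outside}, and put $\ell_a=|N_G(a)\cap T_0\cap w_a^\perp|$. Let $A_1=\{a\in A:w_a\in T\}$ and $A_2=A\setminus A_1$. Then
\begin{equation}\label{equ:ell}
\ell_a\le\epsilon p+1\ \mbox{ for } a\in A_1,\qquad \ell_a\le(1-\epsilon)p+1\ \mbox{ for } a\in A.
\end{equation}
Indeed, for $a\in A_1$ at most one neighbour of $a$ is regular for $w_a$. For $a\in A_2$, the second bound holds because $T$ cannot be extended.

By Lemma~\ref{lem:KST}, $G$ has at most $\theta p|A|$ edges inside $A$, and at most $\theta p|A|+|Z|/10$ edges from $A$ to $T_1$. It has at most $\theta p|A|$ edges from $A$ to $T_2$. So the number $m_A$ of edges of $G$ meeting $A$ satisfies
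$$m_A\le\sum_{a\in A}\ell_a+103\theta p|A|+|Z|/10.$$
Since $e(G)=e(H[T])-|Z|+|Y|+m_A$, Lemma~\ref{lem:exchange} gives
\begin{equation}\label{equ:key}
e(G)\le e(H[T])-0.8|Z|+\sum_{a\in A}\ell_a+103\theta p|A|.
\end{equation}
On the other hand, Lemma~\ref{lem:KST} shows that the number of edges of $H$ from $A'$ to $T$ is at least
\begin{equation}\label{equ:A'}
(p+1)|A'|-|A'|^{3/2}-|A'|\ge(1-\theta)p|A'|.
\end{equation}

We now prove (a). Here $|A|\le|A'|$. Let $A''$ consist of the $|A|$ vertices of $A'$ with the most $H$-neighbours in $T$, and let $H_0=H[T\cup A'']$. By \eqref{equ:A'}, $e(H_0)\ge e(H[T])+(1-\theta)p|A|$. Together with \eqref{equ:ell} and \eqref{equ:key}, this gives
$$e(H_0)-e(G)\ge0.8|Z|+(\epsilon-105\theta)p|A|\ge0.8|Z|+\tfrac12\epsilon p|A|.$$
Identifying $A$ with $A''$ in any way, we get
$$\dist(G,H_0)\le|Y|+|Z|+m_A+(p+1)|A|\le2|Z|+3p|A|.$$
So (a) holds with $c=\epsilon/6$.

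It remains to prove (b), where $|A'|=|A|-r$. For each $w\in A'$, apply Lemma~\ref{lem:KST} in $G$ to the sets $\{a:w_a=w\}$ and $T\cap w^\perp$. Summing over $w$, we obtain
$$\sum_{a\in A_2}\ell_a\le\sqrt{p+1}\,|A_2|+(p+1)|A'|\le p|A'|+\theta p|A|.$$
By \eqref{equ:ell}, the same sum is at most $(1-\epsilon)p|A_2|+\theta p|A|$. Put $z=(1-\epsilon)|A_2|-|A'|=r-|A_1|-\epsilon|A_2|$. The two bounds give
$$\sum_{a\in A_2}\ell_a-p|A'|\le p\min\{0,z\}+\theta p|A|\le2\epsilon pz+\theta p|A|.$$
By \eqref{equ:A'}, $e(H)\ge e(H[T])+p|A'|-\theta p|A|$. Now \eqref{equ:ell} and \eqref{equ:key} yield
\begin{align*}
e(G)-e(H)&\le p\big(\epsilon|A_1|+2\epsilon z+106\theta|A|\big)\\
&=p\big(2\epsilon r-\epsilon|A_1|-2\epsilon^2|A_2|+106\theta|A|\big)\le2\epsilon rp\le\gamma rp,
\end{align*}
because $106\theta\le\epsilon^2$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Proofs of Theorems \ref{thm:square} and \ref{thm:order}}

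Here $\epsilon=10^{-9}$, $q$ is any large prime power, and again $H=ER_q$ and $W=V(H)$. Both theorems rest on the fact that a polarity graph near $H$ can differ from it only at a small set of vertices.

\begin{lem}\label{lem:planes}
There are absolute constants $\eta_0,C>0$ with the following property. Suppose that a polarity graph $H'$ and $H$ differ in at most $\eta q^3$ edges under some identification, where $\eta\le\eta_0$. Then $H'$ has order $q$, and $H'[T]=H[T]$ for some $T\subseteq W$ with $|W\setminus T|\le C\eta q^2$.
\end{lem}

\begin{proof}
Let $H'$ have order $q'$ and polarity $\perp'$. Comparing numbers of edges gives $q'\le1.01q$. Let $T$ be the core of $H'$ given by Lemma~\ref{lem:core}, and take $C=12/\epsilon$.

Let $(u,v)$ be an ordered pair with $uv\in Z$. The relation $\perp'$ matches the $q'+1$ points $x\perp'u$ bijectively with the $q'+1$ points $y\perp'v$. On each side at most $0.02q$ points fail to be regular for $u$ or $v$, respectively, and at most one matched pair has $x=y$. So for at least $q/2$ matched pairs, $x$ is regular for $u$, $y$ is regular for $v$, and $x\neq y$. Then $u,x,y,v$ are distinct and $xy\in E(H')$. Since $xu$, $uv$ and $vy$ are edges of $H$, we have $xy\in Y$.

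A given ordered pair $(x,y)$ arises from at most $q+1$ pairs $(u,v)$, because $u\in x^\perp$, and $v$ is the unique point with $v\perp u$ and $v\perp y$. Hence $q|Z|/2\le(q+1)|Y|$. By Lemma~\ref{lem:exchange}, $Y$ and $Z$ are empty, so $H'[T]=H[T]$.

Remove from $T$ the $O(q^{3/2})$ points that are absolute for either polarity, and call the result $T'$. The matrices of $\perp$ and $\perp'$ have the same block $M_0$ on $T'\times T'$. Let $R$ and $R'$ be the remaining parts of their rows indexed by $T'$. Then
$$M_0^2+RR^{\mathsf T}=qI+J\qquad\mbox{and}\qquad M_0^2+R'R'^{\mathsf T}=q'I+J.$$
So $(q-q')I=RR^{\mathsf T}-R'R'^{\mathsf T}$ has rank at most $(n_q-|T'|)+(n_{q'}-|T'|)<|T'|$. Therefore $q'=q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:order}]
The first statement is part of Lemma~\ref{lem:planes}. If $q$ is prime, then $H'$ has $q+1$ absolute points, so it has as many vertices and edges as $H$. For $\eta_0$ small enough, Theorem~\ref{thm:main}(a) gives $\dist(H',H)=0$.
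\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{coro:unstable}]
Let $p$ be the least prime greater than $q$, so that $p=(1+o(1))q$. Let $G$ be any induced subgraph of $ER_p$ on $n_q$ vertices. Then $\dist(G,ER_p)=o(q^3)$ and $e(G)=(1-o(1))\ex(n_q,C_4)$. By the theorem of He, Ma and Yang quoted in the introduction, every extremal graph $H'$ on $n_q$ vertices is a polarity graph of order $q\neq p$. Theorem~\ref{thm:order} gives $\dist(H',ER_p)>\eta_0p^3$, and the triangle inequality completes the proof.
\end{proof}

The construction for Theorem~\ref{thm:square} starts from Andr\'e's replacement of lines by Baer subplanes \cite{And}. We perform this replacement on lines and on points at once, and delete the edges at which the two operations conflict.

\begin{proof}[\bf Proof of Theorem \ref{thm:square}]
Let $q=s^2$. For $x\in\F_q$ write $\bar x=x^s$ and $\nu(x)=x\bar x$. Put $k=\lfloor\sqrt t/q\rfloor\ge2$. Choose $k$ nonzero elements of $\F_s$, and let $\Lambda$ be their preimage under $\nu$. Then $|\Lambda|=k(s+1)=:\delta q$, where $\delta\le3\sqrt c$ is as small as we wish.

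Write $(x,y)$ for the point $(1,x,y)\in W$. Distinct points $(x,y)$ and $(x',y')$ are adjacent in $H$ exactly when $y+y'=xx'$. Let $A=\Lambda\times\F_q$ and $B=\F_q^2\setminus A$. The graph $G$ on $W$ has the following edges:
\begin{itemize}
\item the edges of $H$ inside $B$;
\item the pairs $(m,b)\in A$ and $(x,y)\in B$ with $b+y=m\bar x$.
\end{itemize}

As $A$ is independent, any 4-cycle would have two opposite vertices $(x_1,y_1),(x_2,y_2)$ in $B$. A common neighbour $(m,b)$ of these satisfies $y_1-y_2=m(x_1-x_2)$ if $m\notin\Lambda$, and $y_1-y_2=m(\bar x_1-\bar x_2)$ if $m\in\Lambda$. In both cases $x_1\ne x_2$ and $\nu(m)=\nu(y_1-y_2)/\nu(x_1-x_2)$. This value determines which case occurs, and hence determines $m$ and $b$. So $G$ is $C_4$-free. By \eqref{equ:Furedi},
$$e(G)\ge\tfrac12q(q^2-|\Lambda|^2)-\tfrac12q\ge\tfrac12q(q+1)^2-k^2q^2\ge\ex(n,C_4)-t.$$

We claim that any two distinct vertices $a=(m_1,b_1)$ and $a'=(m_2,b_2)$ of $A$ are joined in $G$ by at least $q/2$ paths $auu'a'$ with $u,u'\in B$, in which the vertices $u$ are distinct and the vertices $u'$ are distinct. Take $u=(x_1,m_1\bar x_1-b_1)$ and $u'=(x_2,m_2\bar x_2-b_2)$, and put $b=b_1+b_2$. We need $x_1,x_2\notin\Lambda$, $u\ne u'$ and
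\begin{equation}\label{equ:path}
x_1x_2-m_1\bar x_1-m_2\bar x_2+b=0.
\end{equation}
If $\nu(x_1)\ne\nu(m_2)$, then the $\F_s$-linear map $x_2\mapsto x_1x_2-m_2\bar x_2$ is bijective, so \eqref{equ:path} has a unique solution $x_2$. Likewise each $x_2$ with $\nu(x_2)\ne\nu(m_1)$ determines a unique $x_1$.

Now let $\nu(x_2)=\nu(m_1)=:\lambda$. There are at most $s$ solutions $x_1$. If there is one, then $z=m_2\bar x_2-b=x_1x_2-m_1\bar x_1$ satisfies $\bar x_2z+m_1\bar z=0$. Substituting $\bar x_2=\lambda/x_2$ turns this into
$$m_1\bar m_2x_2^3-m_1\bar bx_2^2-b\lambda x_2+m_2\lambda^2=0,$$
which holds for at most three values of $x_2$. Hence at most $|\Lambda|+3s$ values $x_1\notin\Lambda$ lead to $x_2\in\Lambda$. Also $u=u'$ occurs at most once. This leaves at least $q-2|\Lambda|-3s-1\ge q/2$ paths, proving the claim.

Suppose that, under some identification, $G$ and a polarity graph $H'$ differ in at most $\delta q^3/1000$ edges. The graphs $G$ and $H$ agree on $B$, so they differ in at most $3\delta q^3$ edges. By Lemma~\ref{lem:planes}, $H'$ has order $q$ and agrees with $H$ on a set $T$ with $|W\setminus T|\le4C\delta q^2$.

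Let $A^*$ be the set of $a\in A$ that lie on at most $q/20$ edges of $E(G)\setminus E(H')$ and have at most $q/20$ $G$-neighbours outside $T$. The first condition fails for at most $|A|/50$ vertices. By Lemma~\ref{lem:KST}, and since $\delta$ is small, $G$ has at most $q|A|/1000$ edges from $A$ to $W\setminus T$. So the second condition also fails for at most $|A|/50$ vertices. Hence $|A^*|\ge0.9|A|\ge1.8q^{3/2}$, and by \eqref{equ:mixing} two vertices $a,a'\in A^*$ are adjacent in $H'$.

Of the paths given by the claim, all but at most $4\cdot q/20<q/2$ have $u,u'\in T$ and $au,u'a'\in E(H')$. For such a path, $uu'$ is an edge of $H[T]=H'[T]$. So $H'$ contains a 4-cycle, a contradiction. Therefore every polarity graph $H'$ satisfies
$$\dist(G,H')>\delta q^3/1000\ge\sqrt t\,q^{3/2}/2000\ge c\sqrt t\,n^{3/4},$$
provided that $c$ is small enough.
\end{proof}

\section{Concluding remarks}

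Theorem~\ref{thm:second} suggests a replacement for the conjecture of Erd\H{o}s. Define $\rho^*(n)$ in the same way as $\rho(n)$, with prime powers in place of primes. Is it true that
$$\ex(n,C_4)=\tfrac12n^{3/2}-(1+o(1))\rho^*(n)n+O(n)\,?$$
A proof would show that polarity graphs are missing for arbitrarily long runs of consecutive orders, which seems far out of reach. A more realistic goal is to extend Theorem~\ref{thm:second} to graphs near $ER_q$ for all prime powers $q$. Lemma~\ref{lem:exchange} holds for all large $q$, but Lemma~\ref{lem:Dirac} fails for Baer subplanes.

The graphs in Theorem~\ref{thm:square} miss a proportion of order $\delta^2$ of the edges and are at relative distance of order $\delta$ from the polarity graphs. We do not know whether this square-root relation is the worst possible, even among graphs near $ER_q$.

Finally, the edit distance in these questions should not be replaced by containment in a plane of unrestricted order. It was recently proved in \cite{Emb} that every finite $C_4$-free bipartite graph lies in the incidence graph of some finite projective plane.

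\end{document}
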